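\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\em #2.}}

\title[Collapse in a critical flux--saturated Keller--Segel model]
{Infinite--time collapse and self--similar profiles in a flux--saturated
Keller--Segel model with critical sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35B44, 35B40, 35K65, 92C17}
\keywords{Flux-saturated, Keller-Segel, Infinite-time blow-up, Critical mass, Self-similarity}

\begin{document}

\begin{abstract}
This paper concerns the radial solutions of the Keller--Segel system of Bellomo
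and Winkler, in which both the diffusive and the chemotactic flux saturate, when
the two maximal speeds are equal. This case separates boundedness from
finite--time blow--up, and its dynamics was left open. We prove that the whole
mass can collapse to a point in infinite time, at the exact rate $t^n$ and with
a self--similar profile determined by the mass alone. In dimension $n=2$ every
solution is bounded or collapses in this way, and collapse is possible if and
only if the mass exceeds $8\pi$. For $n\ge3$ the profile is a multiple of
$e^{-\sqrt{2|y|}}$, collapse occurs for an open and dense set of data of any
mass, and all other solutions obey a scale--invariant bound.
\end{abstract}
\maketitle

\section{Introduction}

Chemotactic collapse is the accumulation of a positive amount of cells at one
point, under the action of a signal that the cells emit. Our purpose is to
describe this process when the random motion and the chemotactic response have
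the same maximal speed. The reference model for collapse is the Keller--Segel
system in the form given by J\"ager and Luckhaus \cite{JL},
\begin{equation}\label{JL}
\partial_t u=\operatorname{div}(\nabla u-u\nabla S),\qquad -\Delta S=u-\mu,
\end{equation}
posed in a ball $B_R\subset\R^n$ with no--flux conditions. Here $u$ is the cell
density, $S$ is the concentration of chemoattractant, $m=\int u\,dx$ is the
conserved mass and $\mu=m/|B_R|$.

The radial solutions of \eqref{JL} are bounded if $n=2$ and $m\le8\pi$
\cite{Na,MLL}. They may blow up in finite time if $n=2$ and $m>8\pi$, or if
$n\ge3$ \cite{JL,Na}. In related planar problems there is blow--up in infinite
time at the single mass $8\pi$, with rates found in \cite{KaS} for the disk and
in \cite{GM,DPDMW} for the plane. Infinite--time blow--up for every mass above a
threshold occurs when the signal is produced indirectly \cite{TW}.

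In \eqref{JL} the cells may move arbitrarily fast. Flux--saturated mechanisms,
such as the relativistic heat equation \cite{Ro,ACM}, remove this feature, and
they were brought into chemotaxis in \cite{BBNS}. The prototype in which both
fluxes saturate is
\begin{equation}\label{s}
\left\{\begin{array}{l}
\displaystyle \partial_t u=\operatorname{div}\left(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}
-\chi\frac{u\nabla S}{\sqrt{1+|\nabla S|^2}}\right),\\[4mm]
-\Delta S=u-\mu,
\end{array}\right.\qquad x\in B_R,\ t>0,
\end{equation}
with no--flux conditions and $u(0)=u_0$. Bellomo and Winkler proved that, for
$n\ge2$, all radial solutions are bounded if $\chi<1$ \cite{BW1}, and that some
solutions of any mass blow up in finite time if $\chi>1$ \cite{BW2}. Versions
with other powers of $u$ were treated in \cite{MOY,CMY}. These works leave open
what happens in \eqref{s} at the critical sensitivity $\chi=1$. To our knowledge,
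it was not known whether unbounded solutions exist in that case.

Our starting point is an idea of Arias, Campos and Soler \cite{ACS}. For a
one--dimensional model with saturated diffusion and unsaturated drift, they pass
to the Lagrangian mass coordinate, as in \cite{CCM}; see also \cite{CL} for
unsaturated diffusion. In the resulting dual problem the attraction is a local
term. The length of the support then changes at a rate equal to the difference
between the saturated diffusive speed and the attraction. We apply this balance
to every sphere enclosing a given mass. For $\chi=1$ the two speeds cancel to
leading order wherever the solution is concentrated, and the remainder governs
the collapse.

From now on we assume
\begin{equation}\tag{$H$}\label{H}
n\ge2,\qquad \chi=1,\qquad u_0\in C^3(\overline{B_R})\mbox{ is radial and positive},
\qquad \partial_\nu u_0=0 .
\end{equation}
The local existence theorem of \cite{BW1} for such data is recalled in the
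Appendix. We write $\omega_n$ for the area of the unit sphere of $\R^n$, and
$\Phi(y)=y/\sqrt{1+y^2}$.

\begin{remark}
The function $\Phi$ is odd, increasing and $1$--Lipschitz, with
$\Phi'(y)=\Phi(y)^3y^{-3}$. Hence, for $0<p\le q\le\infty$,
\begin{equation}\label{F1}
\Phi(p)^3\Big(\frac1{2p^2}-\frac1{2q^2}\Big)\le\Phi(q)-\Phi(p)\le\frac1{2p^2}-\frac1{2q^2}.
\end{equation}
In particular, $1-\Phi(p)\le1/(2p^2)$ and $p(1-\Phi(p))\le1$. We also have
\begin{equation}\label{F2}
\Phi(q)-\Phi(p)\ge\tfrac1{25}\min\{1,q,p^{-2}\}\qquad\mbox{if }q\ge2p>0 .
\end{equation}
This follows from \eqref{F1} if $p\ge1$, and from
$\Phi(q)-\Phi(p)\ge\frac12\Phi'(2)\min\{q,2\}$ if $p\le1$.
\end{remark}

Set $m_c=8\pi$ if $n=2$ and $m_c=0$ if $n\ge3$. To each $m>m_c$ we associate a
radial density $U_m$ of mass $m$ on $\R^n$. For $n\ge3$ it is
\begin{equation}\label{U3}
U_m(\rho)=\frac{2^{n-1}m}{(2n-1)!\,\omega_n}\,e^{-\sqrt{2\rho}} .
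\end{equation}
For $n=2$ it is the unique bounded positive solution of mass $m$ of
\begin{equation}\label{U2}
U'=-\frac{F\,U}{\sqrt{\rho^2+2\rho F^2}},\qquad F(\rho)=\int_0^\rho U(s)\,s\,ds,
\end{equation}
which is constructed in Lemma \ref{planar}.

\begin{definition}\label{def}
{\rm A global solution of mass $m>m_c$, extended by zero outside $B_R$,
{\it collapses} if, as $t\to\infty$,
\[
t^{-n}u(t,y/t)\to U_m(|y|)\quad\mbox{in }L^k(\R^n)\mbox{ for all }1\le k<\infty,
\]
and both $t^{-n}u(t,0)$ and $t^{-n}\|u(t)\|_\infty$ tend to $U_m(0)$.}
\end{definition}

In particular, a collapsing solution converges to $m\delta_0$. For $n=3$ it
behaves like $\frac{m}{120\pi}t^3e^{-\sqrt{2t|x|}}$. Our results, all under
\eqref{H}, concern three aspects of the dynamics:
\begin{enumerate}
\item {\em Rate and profile:} Solutions are global, and if $m>m_c$ they satisfy
$\limsup t^{-n}\|u(t)\|_\infty\le U_m(0)$ (Theorem \ref{upper}). Such a solution
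collapses as soon as, at one instant, a small enough centered ball contains the
mass $4\pi$ if $n=2$, or any prescribed positive mass if $n\ge3$ (Theorem
\ref{collapse}).
\item {\em Critical mass in the plane:} If $n=2$ and $m\le8\pi$, every solution
is bounded. If $m>8\pi$, every solution is bounded or collapses, and the
collapsing data form a nonempty $L^1$--open set (Theorem \ref{two}).
\item {\em Generic collapse in higher dimensions:} If $n\ge3$, every solution
collapses or satisfies $\int_{B_r}u(t)\,dx\le Cr^{n-2}$ for all $r$ and $t$. For
each $m>0$ the collapsing data are open and dense in $L^1$ (Theorem
\ref{three}). The second alternative cannot be replaced by boundedness (Theorem
\ref{threshold}).
\end{enumerate}

Several tools are borrowed. Comparison of cumulated masses goes back to
\cite{JL}, and was used for \eqref{s} in \cite{BW2}. The stationary barriers in
Theorem \ref{two} are those of \cite{BKLN,MLL}. Theorem \ref{point} adapts the
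doubling of variables of Kruzhkov \cite{Kr}, see also \cite{AC}. Theorem
\ref{threshold} combines a threshold argument in the spirit of \cite{NST} with a
uniqueness proof of Pohozaev type, as in \cite{Sc}. We do not treat nonradial
solutions, and we do not determine the growth rate of the exceptional solutions
of Theorem \ref{threshold}.

\section{The dual problem}

Let $u$ be the solution given by Theorem \ref{local} on $[0,\Tm)$. All times in
this section belong to that interval. Define
\[
M(t,r)=\int_0^r u(t,s)\,s^{n-1}ds,\qquad
\bar m=M(t,R)=\frac m{\omega_n}=\frac{\mu R^n}n .
\]
For a function $N(t,r)$ with $N_r>0$ we set
\begin{gather*}
p[N]=\frac{n-1}r-\frac{N_{rr}}{N_r},\qquad q[N]=\frac N{r^{n-1}}-\frac{\mu r}n,\\
\cL N=N_t-N_r\big(\Phi(q[N])-\Phi(p[N])\big).
\end{gather*}
Then $p[M]=-u_r/u$. Integrating the two equations of \eqref{s} over $B_r$ gives
$-S_r=q[M]$ and $\cL M=0$. Since $M\ge0$, we have
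\begin{equation}\label{c0}
\Phi(q[M])\ge c_0-1,\qquad c_0:=1-\Phi(\mu R/n)>0 .
\end{equation}

For $\eta\in(0,\bar m)$, let $\varphi(t,\eta)$ be the radius determined by
$M(t,\varphi(t,\eta))=\eta$. Differentiating this identity, we obtain the dual
problem
\begin{equation}\label{d}
\varphi_t=\Phi\left(\frac{n-1}\varphi+\frac{\varphi_{\eta\eta}}{\varphi_\eta^2}\right)
-\Phi\left(\frac\eta{\varphi^{n-1}}-\frac{\mu\varphi}n\right).
\end{equation}
The first term is less than $1$, whatever the shape of the solution. The second
one is explicit, and close to $1$ for small $\varphi$. Therefore a concentrated
mass can only disperse slowly.

\begin{lemma}\label{persist}
If $M(t_0,a)\ge\eta>0$ and $\mu(2a)^n\le n\eta/2$, then
\[
M(t,2a)\ge\eta\qquad\mbox{for }t_0\le t\le t_0+2^{1-2n}\eta^2a^{3-2n}.
\]
\end{lemma}

\begin{proof}
The hypotheses imply $2a<R$, $\eta<\bar m$ and $\varphi(t_0,\eta)\le a$. While
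$\varphi\le2a$, the argument of the last term in \eqref{d} is at least
$\eta/(2\varphi^{n-1})$. By \eqref{F1}, $\varphi_t\le2(2a)^{2n-2}/\eta^2$. Hence
$\varphi$ needs at least the stated time to reach $2a$.
\end{proof}

Ordering the radii $\varphi$ is the same as ordering the masses $M$ in the
opposite sense. We write the comparison principle for $M$, which is more
convenient at $r=0$.

\begin{lemma}\label{comp}
Let $Q=[t_0,t_1]\times[a,b]$ with $0\le a<b\le R$, and let $\Gamma$ be its
parabolic boundary. Let $N\in C^1(Q)$ be twice differentiable in $r$, with
$N_r>0$, for $a<r<b$. If $\cL N\le0$ at the points of $Q\setminus\Gamma$ where
$N>M$, then
\[
\max_Q(N-M)\le e^{C_0(t_1-t_0)}\max_\Gamma(N-M)_+,\qquad C_0=1+\max_Qu .
\]
The same bound holds for $M-N$ if $\cL N\ge0$ at the points where $N<M$.
\end{lemma}

\begin{proof}
Suppose that $e^{-C_0t}(N-M)$ has a positive maximum in $Q\setminus\Gamma$. At
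that point $N_r=M_r$ and $N_{rr}\le M_{rr}$, so $p[N]\ge p[M]$. Thus
\[
C_0(N-M)\le(N-M)_t\le M_r\big(\Phi(q[N])-\Phi(q[M])\big)\le u\,(N-M),
\]
which is impossible. The second assertion is proved in the same way.
\end{proof}

In particular, if $\tilde u$ is another solution with the same mass, then
\begin{equation}\label{stab}
\|\tilde M(t)-M(t)\|_\infty\le C(t)\|\tilde u_0-u_0\|_{L^1},
\end{equation}
where $C(t)$ depends on $u$ but not on $\tilde u$.

The next result turns a bound on the averages of $u$ over centered balls into a
pointwise bound, with almost the same constant.

\begin{theorem}\label{point}
Given $\eps,\tau>0$, there is $A_0=A_0(\eps,\tau,n,R,m)$ with the following
property. If $A\ge A_0$ and $M(t,r)\le Ar^n/n$ on $[t_0-\tau,t_0]\times[0,R]$,
then $u(t_0,\cdot)\le(1+\eps)A$.
\end{theorem}

\begin{proof}
Choose $\theta\in(0,1)$ with $(1+\eps)(1-\theta^n)>1$. Then choose $\Lambda>0$
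and $\delta\in(0,R)$ such that
\[
1-\Phi(\Lambda)\le\frac{c_0\theta^{n-1}}8,\qquad
\Lambda\delta\le\frac{\theta^{n-1}}2,\qquad
(1+\eps)(1-\theta^n)e^{-\Lambda\delta}\ge1 .
\]
For $0\le r\le s\le R$ with $s-r\le\delta$, put
\begin{gather*}
\sigma=\frac{s^n-r^n}n,\qquad H=(1+\eps)Ae^{-\Lambda(s-r)},\qquad
E(t)=\bar m\Big(\frac{t_0-t}\tau\Big)^n,\\
\Psi(t,r,s)=M(t,s)-M(t,r)-H\sigma-E(t).
\end{gather*}
Note that $(1-\theta^n)H\ge A$, and that $\Psi<0$ at $t=t_0-\tau$. It suffices to
prove $\Psi<0$ for all $t<t_0$, since we can then let $t\to t_0$ and
$s-r\to0$. Assume instead that $\Psi$ vanishes for the first time at some
$(t,r,s)$ with $t<t_0$. There $\Psi_t\ge0$.

\step{1}{Location of the contact point}
We have $r<s$, because $E(t)>0$. We have $r>\theta s$, because otherwise
$H\sigma\ge As^n/n\ge M(t,s)$. If $A_0\ge n\bar m\delta^{-n}$, we also have
$s-r<\delta$, because otherwise $H\sigma\ge A\delta^n/n\ge\bar m$. It follows that
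$\Lambda\sigma\le\Lambda\delta s^{n-1}\le r^{n-1}/2$.

\step{2}{Fluxes through the two spheres}
Let $f_1=H(1-\Lambda\sigma r^{1-n})$ and $f_2=H(1-\Lambda\sigma s^{1-n})$. Both
belong to $[H/2,H]$ at the contact point, and
\[
\Psi_r=r^{n-1}\big(f_1-u(t,r)\big),\qquad \Psi_s=s^{n-1}\big(u(t,s)-f_2\big).
\]
Since $\sigma r^{1-n}$ decreases in $r$ and $\sigma s^{1-n}$ increases in $s$, we
have $\partial_rf_1\ge\Lambda f_1$ and $\partial_sf_2\le-\Lambda f_2$. The
conditions for a maximum in $r$ give $u=f_1$ and $u_r\ge\Lambda u$ at the radius
$r$. By \eqref{c0},
\[
M_t(t,r)\ge r^{n-1}\frac H2\big(c_0-1+\Phi(\Lambda)\big)\ge\frac7{16}c_0\theta^{n-1}Hs^{n-1}.
\]
If $s<R$, we find in the same way $u=f_2$ and $u_r\le-\Lambda u$ at the radius
$s$, so that
\[
M_t(t,s)\le s^{n-1}H\big(1-\Phi(\Lambda)\big)\le\frac18c_0\theta^{n-1}Hs^{n-1}.
\]
This also holds if $s=R$, where $M_t=0$.

\step{3}{Conclusion}
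From $E\le M(t,s)\le As^n$ we get $Hs^{n-1}\ge A^{1/n}E^{1-1/n}$. Hence
\[
\Psi_t\le\Big(-\frac14c_0\theta^{n-1}A^{1/n}+\frac n\tau\,\bar m^{1/n}\Big)E^{1-1/n},
\]
which is negative if $A_0$ is large. This contradicts $\Psi_t\ge0$.
\end{proof}

\section{Self--similar profiles}

By a {\it profile} we mean a bounded function $F(\rho)=\int_0^\rho U(s)s^{n-1}ds$,
where $U\in C[0,\infty)\cap C^1(0,\infty)$ is positive and nonincreasing. We write
$P=-U'/U$. Every profile satisfies, for some $c>0$,
\begin{equation}\label{Fb}
c\min\{\rho^n,1\}\le F(\rho)\le U(0)\rho^n/n .
\end{equation}
For $N(t,r)=F(\lambda(t)r)$ we have
\begin{equation}\label{LN}
p[N]=\lambda P(\lambda r),\qquad
\cL N=N_r\Big(\frac{\lambda'r}\lambda-\Phi(q[N])+\Phi(p[N])\Big).
\end{equation}

Let us explain where $U_m$ comes from; this is only a motivation. When the
arguments $p$ and $q$ of the two terms in \eqref{d} are large, that equation
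reads $\varphi_t\approx\frac1{2q^2}-\frac1{2p^2}$. We look for separated solutions
$\varphi=Y(\eta)/t$, that is, $M=F(tr)$. Then $p$ is of order $t$ and $q$ is of
order $t^{n-1}$, which leads to
\begin{equation}\label{P}
\frac1{2P^2}=\rho+\frac{\rho^2}{2F^2}\quad\mbox{if }n=2,\qquad\qquad
\frac1{2P^2}=\rho\quad\mbox{if }n\ge3 .
\end{equation}
For $n\ge3$ the solution of mass $m$ is \eqref{U3}, because
$\int_0^\infty\rho^{n-1}e^{-\sqrt{2\rho}}d\rho=2^{1-n}(2n-1)!$. For $n=2$ the
equation is \eqref{U2}. In both cases we denote by $F_m$ the profile with density
$U_m$.

\subsection{The planar profiles}

\begin{lemma}\label{planar}
Let $n=2$. For each $m>8\pi$, exactly one profile solves \eqref{U2} and has
$2\pi F(\infty)=m$. Its density $U_m$ depends continuously on $m$, locally
uniformly in $\rho\ge0$.
\end{lemma}

\begin{proof}
We proceed in three steps.

\step{1}{A one--parameter family}
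For $\kappa\ge0$ consider
\[
U(\rho)=\exp\Big(-\int_0^\rho P\Big),\qquad P=\frac g{\sqrt{1+2\kappa\rho g^2}},\qquad
g(\rho)=\frac1\rho\int_0^\rho U(s)\,s\,ds .
\]
Since $P$ is $1$--Lipschitz in $g$, this is a Volterra equation with Lipschitz
nonlinearity in the class $0\le U\le1$. It has a unique global solution, which
depends continuously on $\kappa$, locally uniformly in $\rho$. With $F=\rho g$,
the function $\rho P=(F^{-2}+2\kappa/\rho)^{-1/2}$ increases to
$\Sigma(\kappa):=F(\infty)$. This limit is finite, since otherwise
$U=O(\rho^{-3})$, which forces $F(\infty)<\infty$.

For $\kappa=0$ we have $F=4\rho^2/(8+\rho^2)$, so $\Sigma(0)=4$. For $\kappa>0$,
the function $\rho\mapsto F(\kappa\rho)$ is the only solution of \eqref{U2} whose
density at the origin is $\kappa^2$. Moreover, $P\le(2\kappa\rho)^{-1/2}$ gives
$\Sigma(\kappa)\ge3\kappa^2$.

\step{2}{Monotonicity of the mass}
Let $\kappa>0$. Let $Y(\eta)$, $0<\eta<\Sigma$, be the inverse of this solution of
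\eqref{U2}, let $U$ now be its density, and put $h=Y^2U(Y)$. Then
\[
h'=2-\Big(\frac1{\eta^2}+\frac2Y\Big)^{-1/2},\qquad (\log Y)'=\frac1h,
\]
with $h(0)=0$ and $Y\sim\sqrt{2\eta}/\kappa$ as $\eta\to0$. Since $h'$ is bounded,
$h$ has a limit at $\Sigma$. The limit is zero because $\int U\rho\,d\rho<\infty$.
Integrating $h'>2-\eta$, we find $\Sigma>4$.

If $\kappa_1>\kappa_2>0$, then $Y_1<Y_2$ near $\eta=0$. As long as this holds,
$h_1-h_2$ is positive and increasing, so $Y_1/Y_2$ decreases. Hence it holds on
the whole common interval. If $\Sigma(\kappa_1)\le\Sigma(\kappa_2)$, the positive
increasing function $h_1-h_2\le h_1$ would tend to zero at $\Sigma(\kappa_1)$,
which is impossible. Thus $\Sigma$ is strictly increasing.

\step{3}{Continuity of the mass}
We return to the family of Step 1 and fix $\kappa_0\ge0$. Since
$\Sigma(\kappa_0)\ge4$, there is $\rho_0$ with $\rho_0P(\rho_0)>3$. For $\kappa$
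near $\kappa_0$ we then have $\rho P>3$ and $U\le(\rho_0/\rho)^3$ on
$[\rho_0,\infty)$. By dominated convergence, $\Sigma$ is continuous. Therefore
$\Sigma$ is a homeomorphism from $(0,\infty)$ onto $(4,\infty)$, and the lemma
follows.
\end{proof}

\subsection{Super--solutions and sub--solutions}

The upper bound in \eqref{F1} makes the profiles exact super--solutions.

\begin{theorem}\label{upper}
Assume \eqref{H}. Then $\Tm=\infty$. For each $m'>\max\{m,m_c\}$ there is
$\lambda_1>0$, depending only on $n,R,m,m'$ and an upper bound for $u_0$, such
that
\begin{equation}\label{up}
M(t,r)\le F_{m'}\big((t+\lambda_1)r\big),\qquad t\ge0,\ 0\le r\le R .
\end{equation}
If $m>m_c$, then $\limsup_{t\to\infty}t^{-n}\|u(t)\|_\infty\le U_m(0)$.
\end{theorem}

\begin{proof}
Let $\lambda=t+\lambda_1$, $N=F_{m'}(\lambda r)$ and $p=p[N]$. If $n\ge3$, then
\eqref{F1} and \eqref{P} give
\[
\Phi(q[N])-\Phi(p)\le1-\Phi(p)\le\frac1{2p^2}=\frac r\lambda .
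\]
If $n=2$, put $q_0=N/r\ge q[N]$. Then $\frac1{2p^2}-\frac1{2q_0^2}=r/\lambda$ by
\eqref{P}, and \eqref{F1} gives again $\Phi(q[N])-\Phi(p)\le r/\lambda$. In both
cases $\cL N\ge0$ by \eqref{LN}.

Define $\rho_1$ by $F_{m'}(\rho_1)=\bar m$. Take $\lambda_1\ge\rho_1/R$ with
$U_{m'}(\rho_1)\lambda_1^n\ge\|u_0\|_\infty$. Then $N(t,R)\ge\bar m$ and
$N(0,r)\ge\min\{\bar m,\|u_0\|_\infty r^n/n\}\ge M(0,r)$. Lemma \ref{comp} yields
\eqref{up} for $t<\Tm$. In particular,
$M(t,r)\le U_{m'}(0)(t+\lambda_1)^nr^n/n$.

If $\Tm$ were finite, Theorem \ref{point} with $\tau=\Tm/2$ would bound $u$ on
$[\Tm/2,\Tm)$, against Theorem \ref{local}. Finally, Theorem \ref{point} with
$\tau=1$ gives $\|u(t)\|_\infty\le(1+\eps)U_{m'}(0)(t+\lambda_1)^n$ for large
$t$. If $m>m_c$, we let $\eps\to0$ and $m'\downarrow m$.
\end{proof}

We call $F$ a {\it lower profile with speed} $\beta>0$ if there are
$r_0\in(0,R)$ and $\lambda_0>0$ such that
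\begin{equation}\label{low}
\Phi(q)-\Phi(p)\ge\frac{\beta r}\lambda\qquad\mbox{for }0<r\le r_0,\ \lambda\ge\lambda_0,
\end{equation}
where $p=\lambda P(\lambda r)$ and $q=F(\lambda r)r^{1-n}-\mu r/n$. By \eqref{LN},
$F(\lambda(t)r)$ is then a sub--solution for $r\le r_0$, provided that
$\lambda'=\beta$ and $\lambda\ge\lambda_0$.

\begin{lemma}\label{lower}
Let $m>m_c$. For every small $\eps>0$ there is a lower profile $F^\eps$ with speed
$1-2\eps$ and $F^\eps(\infty)<\bar m$. As $\eps\to0$, we have $F^\eps\to F_m$
pointwise, $F^\eps(\infty)\to\bar m$ and $U^\eps(0)\to U_m(0)$.
\end{lemma}

\begin{proof}
We first construct profiles such that, for $r_0$ small and $\lambda_0$ large,
\begin{equation}\label{star}
P(\rho)\ge c\min\{\rho,\rho^{-1}\},\qquad q\ge(1+\eps)p,\qquad
\frac1{2p^2}-\frac1{2q^2}\ge(1-\eps)\frac r\lambda .
\end{equation}
The positive constants $c$ may depend on $\eps$. By \eqref{Fb}, any profile
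satisfies $F(\lambda r)r^{-n}\ge c\min\{\lambda^n,r^{-n}\}$. Hence
$q\,r^{n-1}/F(\lambda r)$ is as close to $1$ as we wish if $r_0$ is small and
$\lambda_0$ is large.

\medskip\noindent{\it Case 1: The plane.}
Let $m'=m/(1+3\eps)>8\pi$ and $F^\eps=(1+2\eps)F_{m'}$. The function $P$ is that
of $F_{m'}$, so the first inequality in \eqref{star} follows from \eqref{P} and
\eqref{Fb}. With $q_0=F_{m'}(\lambda r)/r$ we may assume $q\ge(1+\eps)q_0$. Since
$\frac1{2p^2}-\frac1{2q_0^2}=r/\lambda>0$, the other two inequalities hold. The
convergence as $\eps\to0$ follows from Lemma \ref{planar}.

\medskip\noindent{\it Case 2: Higher dimensions.}
For $\eps\le1/(n+1)$ let
\[
P(\rho)=\min\Big\{\frac\rho\eps,\ \frac1{\sqrt{2\rho}},\ \frac1{\eps\rho}\Big\},\qquad
U^\eps(\rho)=U^\eps(0)\exp\Big(-\int_0^\rho P\Big),
\]
and fix $U^\eps(0)$ by $F^\eps(\infty)=(1-\eps)\bar m$. As $\eps\downarrow0$, $P$
increases to $(2\rho)^{-1/2}$, so dominated convergence gives the stated limits.
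The first inequality in \eqref{star} is clear. Next,
$p\le\eps^{-1}\min\{\lambda^2r,r^{-1}\}$ and $q\ge c\min\{\lambda^nr,r^{1-n}\}$.
Thus $q/p\ge c\min\{\lambda^{n-2},r^{2-n}\}$, which is as large as we wish. Since
$1/(2p^2)\ge r/\lambda$, we obtain \eqref{star}.

\medskip
It remains to deduce \eqref{low}. Choose $p_0$ with $\Phi(p_0)^3\ge1-\eps$. If
$p\ge p_0$, then \eqref{F1} and \eqref{star} give
$\Phi(q)-\Phi(p)\ge(1-\eps)^2r/\lambda$. If $p\le p_0$, then
\[
\Phi(q)-\Phi(p)\ge\eps\,\Phi'\big((1+\eps)p_0\big)\,p\ge c\min\{\lambda^2r,r^{-1}\}\ge\frac r\lambda,
\]
after enlarging $\lambda_0$.
\end{proof}

\section{Dynamics of the mass and infinite--time blow--up}

The sub--solutions of Section 3 are valid only near the origin, and they have to
be placed below the solution at some instant. We will show that a concentrated
core attracts the rest of the mass, and that this mass in turn sustains the core.
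In Subsections \ref{ss1} and \ref{ss2} we fix $m>m_c$ and
\begin{equation}\label{eta}
\eta_1=2\quad\mbox{if }n=2,\qquad\qquad \eta_1\in(0,\bar m)\quad\mbox{if }n\ge3 .
\end{equation}
The radii and time lags $T$ produced by the next three lemmas do not depend on
the solution.

\subsection{Capture of the outer mass}\label{ss1}

\begin{lemma}\label{capture}
Given $\eta_2<\bar m$ and $r_2\in(0,R)$, there are $r_1\in(0,r_2)$ and $T>0$ such
that, for every $t_0\ge0$,
\[
M(\cdot,r_1)\ge\eta_1\mbox{ on }[t_0,t_0+T]\quad\Longrightarrow\quad M(t_0+T,r_2)>\eta_2 .
\]
\end{lemma}

\begin{proof}
Let $q_1(r)=\eta_1r^{1-n}-\mu r/n$ and $b(r)=r^{n-1}\exp\int_r^R(q_1-1)$. By
\eqref{eta}, $b$ is not integrable at $0$. Put $B(r)=\bar m-c\int_r^Rb$, with
$c>0$ so small that $B(r_2)>\eta_2$. Choose $r_1<r_2$ with $B(r_1)\le0$, and set
\[
\kappa=\min_{[r_1,R]}c\,b\,\big(\Phi(q_1)-\Phi(q_1-1)\big)>0,\qquad T=\frac{\bar m}\kappa .
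\]
The function $N=B(r)-\kappa(t_0+T-t)$ satisfies $N\le M$ on the parabolic boundary
of $[t_0,t_0+T]\times[r_1,R]$, and $p[N]=q_1-1$. Where $N>M$ we have $N>\eta_1$,
hence $q[N]\ge q_1$ and $\cL N\le0$. By Lemma \ref{comp},
$M(t_0+T,r_2)\ge B(r_2)$.
\end{proof}

\begin{lemma}\label{fill}
Let $0<a\le r_\sharp:=\min\{R,\frac14,\frac n{4\mu}\}$. If $M(\cdot,a)\ge\eta>0$ on
$[t_0,t_0+1]$, then $M(t_0+1,r)\ge\frac\eta2(r/a)^n$ for $0\le r\le a$.
\end{lemma}

\begin{proof}
Put $x=r/a$, $\tau=t_0+1-t$ and $N=\eta\big(\frac12(x^n+x^{n+1})-\tau^n\big)$.
Then $N\le M$ on the parabolic boundary of $[t_0,t_0+1]\times[0,a]$, and
\[
-p[N]=\frac{n+1}{a(n+(n+1)x)}\ge\frac1{2a}\ge2 .
\]
Where $N>M$ we have $N>0$, hence $x>\tau$ and $q[N]\ge-\frac14$. At such points
\[
N_r\big(\Phi(q[N])-\Phi(p[N])\big)\ge\frac{n\eta\,\tau^{n-1}}{2a}\cdot\frac12
\ge n\eta\,\tau^{n-1}=N_t .
\]
Lemma \ref{comp} gives the result.
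\end{proof}

\begin{lemma}\label{trap}
Let $F$ be a lower profile with speed $\beta$, radius $r_0$ and
$\eta_1<F(\infty)<\bar m$. There is $r_*>0$ such that, if $M(t_0,r_*)\ge\eta_1$ for
some $t_0$, then for some $t_1$ and $\lambda_1>0$
\begin{equation}\label{lo}
M(t,r)\ge F\big((\lambda_1+\beta(t-t_1))r\big),\qquad t\ge t_1,\ 0\le r\le r_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_2=F(\infty)$. We make the following choices, in this order. Let
$(r_1,T)$ be given by Lemma \ref{capture} for $(\eta_2,r_0)$. Take
$\lambda_1\ge\lambda_0$ with $F(\lambda_1r_1)\ge\eta_1$. Take
$a\le\min\{r_0,r_\sharp\}$ with $\eta_2/(2a^n)\ge U(0)\lambda_1^n/n$. Let
$(r_1',T')$ be given by Lemma \ref{capture} for $(\eta_2,a)$. Finally, by Lemma
\ref{persist} we can take $r_*$ so small that $M(t_0,r_*)\ge\eta_1$ implies
\begin{equation}\label{start}
M(t,\min\{r_1,r_1'\})\ge\eta_1\qquad\mbox{for }t_0\le t\le t_1:=t_0+T+T'+1 .
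\end{equation}

Lemma \ref{capture} gives $M(\cdot,a)>\eta_2$ on $[t_1-1,t_1]$. By Lemma
\ref{fill} and \eqref{Fb}, $M(t_1,r)\ge F(\lambda_1r)$ for $r\le a$. For $r\ge a$
this follows from $M(t_1,r)>\eta_2$.

We claim that $M(t,r_0)>\eta_2$ for all $t\ge t_1$. Otherwise, let $t_2>t_1$ be
the first time at which $M(t_2,r_0)=\eta_2$. Lemma \ref{comp} gives \eqref{lo} on
$[t_1,t_2]$, so $M(t,r_1)\ge F(\lambda_1r_1)\ge\eta_1$ there. Together with
\eqref{start}, this shows that $M(\cdot,r_1)\ge\eta_1$ on $[t_2-T,t_2]$. Then
Lemma \ref{capture} gives $M(t_2,r_0)>\eta_2$, a contradiction. The claim and
Lemma \ref{comp} prove \eqref{lo}.
\end{proof}

\subsection{Convergence to the self--similar profile}\label{ss2}

\begin{theorem}\label{collapse}
Assume \eqref{H}, $m>m_c$ and \eqref{eta}. There is $r_*=r_*(n,R,m,\eta_1)>0$ such
that every solution with $M(t_0,r_*)\ge\eta_1$ for some $t_0\ge0$ collapses.
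\end{theorem}

\begin{proof}
Fix one of the profiles of Lemma \ref{lower} with $F(\infty)>\eta_1$, and let
$r_*$ be given by Lemma \ref{trap}. By \eqref{lo}, for each $r>0$ we have
$M(t,r)\ge\eta_1$ for large $t$. Hence Lemma \ref{trap} applies to $F^\eps$ for
every small $\eps$.

\step{1}{The mass and the maximum}
We combine \eqref{lo} for $F^\eps$ with \eqref{up}, and let first $t\to\infty$,
and then $\eps\to0$ and $m'\downarrow m$. This gives
\begin{equation}\label{mass}
M(t,\rho/t)\to F_m(\rho)\qquad\mbox{for every }\rho>0 .
\end{equation}
Dividing \eqref{lo} by $r^n/n$ and letting $r\to0$, we get
$\liminf t^{-n}u(t,0)\ge(1-2\eps)^nU^\eps(0)$. With Theorem \ref{upper}, this
shows that $t^{-n}u(t,0)$ and $t^{-n}\|u(t)\|_\infty$ tend to $U_m(0)$.

Set $w(t,\rho)=t^{-n}u(t,\rho/t)$. For $t\ge1$ these functions are bounded in
$L^1\cap L^\infty$, with respect to $\rho^{n-1}d\rho$. By \eqref{mass} they
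converge weakly to $U_m$ in $L^2$, and
\begin{equation}\label{tail}
\lim_{L\to\infty}\limsup_{t\to\infty}\int_L^\infty(w+w^2)\rho^{n-1}d\rho=0 .
\end{equation}

\step{2}{A one--sided bound on the variation}
Let $I(t)=\int_0^Ru^2r^{n-1}dr$, $p=p[M]$ and $q=q[M]$. Integrating by parts, we
obtain
\[
I'=-2\int_0^Ru_rM_t\,dr=2\int_0^Ru^2p\,\big(\Phi(q)-\Phi(p)\big)r^{n-1}dr .
\]
If $p\ge0$, then $p(\Phi(q)-\Phi(p))\le p(1-\Phi(p))\le1$. If $p<0$, then by
\eqref{c0}
\[
p\big(\Phi(q)-\Phi(p)\big)=|p|\big(1-\Phi(|p|)\big)-|p|\big(1+\Phi(q)\big)\le1-c_0|p| .
\]
Therefore
\begin{equation}\label{I}
I'+c_0\int_0^R\big((u^2)_r\big)_+r^{n-1}dr\le2I .
\end{equation}
Since $I(t)\le Ct^n$, for each large $t$ there is $t'\in[t-t^{-1/2},t]$ at which
the integral in \eqref{I} is at most $Ct^{n+1/2}$. In the rescaled variables,
\[
\int_0^{t'R}\big((w^2)_\rho(t',\rho)\big)_+\rho^{n-1}d\rho\le Ct^{-1/2}.
\]

\step{3}{Strong convergence}
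By Step 2, the bounded functions $w^2(t',\cdot)$ have uniformly bounded variation
on compact subsets of $(0,\infty)$. By Helly's theorem, the weak convergence and
\eqref{tail}, we deduce that $w(t')\to U_m$ in $L^2$. Now \eqref{I} gives
$I(t)\le e^{2t^{-1/2}}I(t')$, and $\|w(t)\|_2^2=t^{-n}I(t)$. Thus
$\limsup\|w(t)\|_2\le\|U_m\|_2$, and $w(t)\to U_m$ strongly in $L^2$. Convergence
in $L^1$ follows from \eqref{tail}, and convergence in $L^k$ from the $L^\infty$
bound.
\end{proof}

\subsection{Critical mass in the plane}

Below, openness and density refer to the $L^1$ distance among the data that
satisfy \eqref{H} and have mass $m$.

\begin{theorem}\label{two}
Assume \eqref{H} and $n=2$.
\begin{itemize}
\item[(i)] If $m\le8\pi$, every solution is bounded.
\item[(ii)] If $m>8\pi$, there is $r_*=r_*(R,m)>0$ such that a solution is bounded
if $\int_{B_{r_*}}u(t)\,dx<4\pi$ for all $t\ge0$, and collapses otherwise. The
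collapsing data form a nonempty open set.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{point}, $u$ is bounded whenever $M\le Cr^2$ for all $t$.

(i) Here $\bar m\le4$. Let $b=R^2\min u_0/\max u_0$ and, following \cite{MLL},
\[
N(r)=\bar m\,\frac{r^2(R^2+b)}{R^2(r^2+b)} .
\]
We have $N(R)=\bar m$, and $\cL N\ge0$ because
\[
q[N]=\frac{\bar m\,r(R^2-r^2)}{R^2(r^2+b)}\le\frac{4r}{r^2+b}=p[N].
\]
Moreover $M(0,\cdot)\le N$, since for $r<R$
\[
\frac{M(0,r)}{\bar m-M(0,r)}\le\frac{\max u_0}{\min u_0}\,\frac{r^2}{R^2-r^2}
\le\frac{(R^2+b)r^2}{b(R^2-r^2)}=\frac N{\bar m-N}.
\]
Lemma \ref{comp} gives $M\le N\le Cr^2$.

(ii) Take $r_*$ from Theorem \ref{collapse}. If the solution does not collapse,
then $M(t,r_*)<2$ for all $t$. Let $N=4r^2/(r^2+b)$ with
$b=\min\{r_*^2,4/\|u_0\|_\infty\}$. Then $q[N]\le N/r=p[N]$, so $\cL N\ge0$. Since
$N\ge2\min\{1,r^2/b\}$, we have $M\le N$ for $r=r_*$, and for $t=0$, $r\le r_*$.
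Hence $M\le4r^2/b$ for $r\le r_*$, while $M\le\bar m\,r^2/r_*^2$ for $r\ge r_*$.

Data with $M(0,r_*)>2$ exist and collapse. Any collapsing solution has
$M(t,r_*)>2$ at some time, and this condition is open by \eqref{stab}.
\end{proof}

\subsection{Generic collapse in higher dimensions}

\begin{theorem}\label{three}
Assume \eqref{H} and $n\ge3$. Let $K=200\,n^24^n$ and
$r_\flat=\min\{r_\sharp/2,\mu^{-1/2}\}$. Every solution either collapses or
satisfies
\begin{equation}\label{morrey}
M(t,r)<Kr^{n-2}\qquad\mbox{for all }t\ge0,\ 0<r\le r_\flat .
\end{equation}
For each $m>0$, the collapsing data form an open and dense set.
\end{theorem}

\begin{proof}
The two alternatives exclude each other, because $M(t,r)\to\bar m$ for each $r>0$
along a collapsing solution.

\step{1}{Halving the radius}
Suppose that $M(t_0,a)\ge\eta=\xi a^{n-2}$, with $a\le r_\flat$ and $\xi\ge K$. We
claim that
\begin{equation}\label{half}
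M(t_0+T,a/2)\ge(1-\xi^{-1})\eta,\qquad T=2^{1-2n}\xi^2/a\ge2 .
\end{equation}
Since $\mu a^2\le1$, Lemma \ref{persist} gives $M(\cdot,2a)\ge\eta$ on
$[t_0,t_0+T]$. Lemma \ref{fill} then gives $M(t_0+1,r)\ge\eta(r/4a)^n$ for
$r\le2a$. On $[t_0+1,t_0+T]\times[0,2a]$ consider
\[
N=\eta G,\qquad G=\frac{(\lambda r)^n}{1+(\lambda r)^n},\qquad
\lambda=\frac1{4a}+\frac{t-t_0-1}{100\,n^2}.
\]
Then $N\le M$ on the parabolic boundary. From $G\ge\frac12(r/4a)^n$ we get
$Nr^{-n}\ge\xi/(2\cdot4^na^2)\ge2\mu/n$. Hence
\[
q:=q[N]\ge\frac{\eta G}{2r^{n-1}}\ge r,\qquad p:=p[N]=\frac{2nG}r,\qquad
\frac qp\ge\frac\xi{2^nn}\ge2 .
\]
Also $G^2\le\lambda r$, so $p^{-2}\ge r/(4n^2\lambda)$. As $\lambda\ge2$ and
$r\le1$, inequality \eqref{F2} gives $\Phi(q)-\Phi(p)\ge r/(100\,n^2\lambda)$. By
\eqref{LN}, $\cL N\le0$, and so $N\le M$. At time $t_0+T$ we have
$\lambda a/2\ge Ta/(400\,n^2)=\xi^2/K\ge\xi$, which proves \eqref{half}.

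\step{2}{Iteration}
If \eqref{morrey} fails, Step 1 applies with some $a$ and $\eta_0=Ka^{n-2}$, and
it can be repeated with the radii $a_k=2^{-k}a$. Indeed, the masses
$\eta_{k+1}=(1-\xi_k^{-1})\eta_k$ and the ratios $\xi_k=\eta_ka_k^{2-n}$ satisfy
$\xi_{k+1}=2^{n-2}(\xi_k-1)\ge\frac32\xi_k$. Thus $\sum\xi_k^{-1}\le3/K$, and
$M(t_k,a_k)\ge\eta_0/2$ for suitable times $t_k$. Since $a_k\to0$, Theorem
\ref{collapse}, applied with $\eta_0/2$ as the mass in \eqref{eta}, shows that the
solution collapses.

\step{3}{Openness and density}
A collapsing solution satisfies $M(t,r)>Kr^{n-2}$ for some $t$ and some
$r\le r_\flat$. This condition is open by \eqref{stab}, and it implies collapse.
Given any datum $u_0$ and $\eps\in(0,1)$, consider $(1-\eps)u_0+\eps m\phi$, where
$\phi$ is a smooth radial probability density supported in $B_\delta$. This datum
is within $2\eps m$ of $u_0$ in $L^1$, and it violates \eqref{morrey} if $\delta$
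is small.
\end{proof}

In contrast with the plane, there are solutions of a third kind.

\begin{theorem}\label{threshold}
Let $n\ge3$. There is $m_0=m_0(n,R)>0$ such that, for each $m\in(0,m_0)$, some
datum of mass $m$ satisfying \eqref{H} gives an unbounded solution that obeys
\eqref{morrey}.
\end{theorem}

\begin{proof}
Take $m_0$ so small that Lemma \ref{steady} applies and $\mu R^2/n\le1/8$. Let
$u^\theta$, $0\le\theta\le1$, be the solutions whose data lie on the segment from
the constant $\mu$ to a collapsing datum of mass $m$. The set of $\theta$ for
which $u^\theta$ collapses is open and contains $1$. The set for which $u^\theta$
is bounded is disjoint from it and contains $0$. By connectedness and Theorem
\ref{three}, it suffices to show that the second set is also open. Let
$u=u^{\theta_0}$ be bounded.

\step{1}{Approach to the constant state}
With $p=p[M]$ and $q=q[M]$, we have
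\[
\frac d{dt}\int_0^R\Big(u\log u-\frac{q^2}2\Big)r^{n-1}dr
=-\int_0^Ru\,(q-p)\big(\Phi(q)-\Phi(p)\big)r^{n-1}dr .
\]
Since $q$ is bounded, the functional on the left is bounded below, and
$|\Phi(q)-\Phi(p)|\ge c\min\{1,|q-p|\}$. By the Cauchy--Schwarz inequality, there
are times $t_k\to\infty$ at which
\[
\int_0^Ru\,|q-p|\,r^{n-1}dr=\int_0^R|u_r+qu|\,r^{n-1}dr\to0 .
\]
Thus $u(t_k)$ is bounded in $W^{1,1}(B_R)$. A subsequence converges in $L^1$ to a
bounded function of mass $m$ that solves $u_r+qu=0$. By Lemma \ref{steady}, the
limit is $\mu$. So $M(t_k,r)\to\mu r^n/n\le r^{n-2}/8$ uniformly. Since also
$M\le Cr^n$, we have $M(t_*,r)\le r^{n-2}/4$ on $[0,R]$ at some time $t_*$.

\step{2}{Nearby solutions}
By \eqref{up}, $M^\theta(t_*,r)\le Ar^n$ with $A$ independent of $\theta$.
Together with \eqref{stab}, this gives, for $\theta$ near $\theta_0$,
\[
M^\theta(t_*,r)\le\min\Big\{Ar^n,\frac{r^{n-2}}2\Big\}\le N(r):=\frac{r^n}{r^2+b},
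\qquad b=\frac1{2A}.
\]
We have $N(R)\ge\bar m$, and
\[
p[N]=\frac{4r}{r^2+b}-\frac{2(n-2)r}{(n-2)r^2+nb}\ge\frac{2r}{r^2+b}\ge q[N].
\]
Hence $M^\theta\le N$ for $t\ge t_*$, and $u^\theta$ is bounded by Theorem
\ref{point}.
\end{proof}

\appendix
\section{Classical and stationary solutions}

The following is the only result on \eqref{s} that we use without proof. It holds
for every $\chi>0$.

\begin{theorem}[{\cite[Theorem 1.1]{BW1}}]\label{local}
Let $u_0$ be as in \eqref{H}. There are $\Tm\in(0,\infty]$ and a unique positive
radial function $u$, of class $C^2$ in $x$ and $C^1$ in $t$ on
$[0,\Tm)\times\overline{B_R}$, which solves \eqref{s} classically together with a
radial function $S$. If $\Tm<\infty$, then
$\limsup_{t\uparrow\Tm}\|u(t)\|_\infty=\infty$.
\end{theorem}

The stationary equation for $\chi=1$ is the same as for \eqref{JL}. We include a
proof of the uniqueness property needed in Theorem \ref{threshold}.

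\begin{lemma}\label{steady}
Let $n\ge3$. If $m>0$ is small enough, depending on $n$ and $R$, the only bounded
nonnegative radial solution of $u_r+q[M]u=0$ with mass $m$ is $u\equiv\mu$.
\end{lemma}

\begin{proof}
The function $q=q[M]$ is continuous, with $q=O(r)$ and $q(R)=0$. Hence $u$ is
positive and $C^1$. Put $a=u(R)$ and $y=\log(u/a)$, so that $y_r=-q$. Write
$\langle\cdot\rangle$ for the mean over $B_R$, and set $D=\langle q^2\rangle$,
$\bar y=\langle y\rangle$ and $\delta=(n-2)/(4n)$. Since $y(R)=0$, we have
$\bar y^2\le\langle y^2\rangle\le CD$. Testing $r^{1-n}(r^{n-1}q)_r=u-\mu$ with $y$
and with $rq$, we find
\begin{align*}
D&=a\langle y(e^y-1)\rangle+(a-\mu)\bar y,\\
2\delta D&=\mu-a-\mu\bar y=a\langle e^y-1-y\rangle+(a-\mu)\bar y .
\end{align*}
For $\mu\le1$, the second line gives $D\le C\mu$, $a\le C\mu$ and
$|a-\mu|\le\mu|\bar y|+2\delta D$. Using $e^y-1-y\le\delta y(e^y-1)+Cy^2$ and both
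identities, we conclude that
\[
\delta D\le CaD+|a-\mu|\,|\bar y|\le C\sqrt\mu\,D .
\]
Thus $D=0$ if $\mu$ is small.
\end{proof}

\end{document}
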